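\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\def\ass{\operatorname{Ass}}
\def\C{\mathcal{C}}
\def\Cok{\operatorname{Coker}}
\def\Cone{\operatorname{Cone}}
\def\D{\mathrm{D}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\grade{\operatorname{grade}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\syz{\Omega}
\def\T{\mathsf{T}}
\def\Tor{\operatorname{Tor}}
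\def\tr{\operatorname{Tr}}
\def\trace{\operatorname{tr}}
\def\xx{\boldsymbol{x}}

\begin{document}
\title{Higher reflexivity and higher torsionfreeness over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auslander and Bridger showed that $2$-reflexive modules over a commutative noetherian ring are $2$-torsionfree, and Otake recently obtained the corresponding result for $3$-reflexive modules. We settle all the remaining cases: $n$-reflexivity and $n$-torsionfreeness agree over every commutative noetherian ring if and only if $n\le5$. For each $n\ge6$, we find the exact amount of torsionfreeness forced by $n$-reflexivity and all possible depths of local counterexamples. Two further questions of Otake are also answered for every $n$ over commutative rings.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Stable module theory offers two ways of extending reflexivity to higher degrees, both due to Auslander and Bridger \cite{AB}. Let $R$ be a commutative noetherian ring and $M$ a finitely generated $R$-module, and write $\syz$ and $\tr$ for the syzygy and the transpose. One says that $M$ is {\em $n$-torsionfree} when $\Ext^i_R(\tr M,R)=0$ for $1\le i\le n$, and that $M$ is {\em $n$-reflexive} when the unit $M\to\syz^n\tr\syz^n\tr M$ of the adjunction $(\tr\syz^n\tr,\syz^n)$ is invertible in the stable category. The first condition implies the second, and for $n=1$ both say that $M$ is torsionless. We are concerned with the commutative case of the following questions, posed by Otake \cite[Questions 5.6 and 5.9]{O}, who traces the first two back to \cite{AB}.

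\begin{ques}\label{ques}
Let $n$ be a positive integer.
\begin{enumerate}[\rm(1)]
\item Does $n$-reflexivity imply $n$-torsionfreeness?
\item Does $n$-reflexivity imply $(n-1)$-reflexivity?
\item Let $N$ be a finitely generated $R$-module. Is every submodule of $\Ext^n_R(N,R)$ of projective dimension less than $n$ equal to zero?
\end{enumerate}
\end{ques}

Auslander \cite{Aus} answered (3) affirmatively for $n=1$, and Auslander and Bridger \cite{AB} answered (1) affirmatively for $n=2$. An example of Marczinzik \cite{Marc} shows that commutativity cannot be dropped from these results. Otake \cite[Theorems 5.10 and 5.12]{O} went one step further, proving (3) for $n=2$, and (1) and (2) for $n=3$. As far as we know, all the higher cases were open, and no commutative counterexample was known for any $n$.

Our first theorem answers (1) for every $n$ and identifies what remains true when the answer is negative. Put
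$$
f(n)=\begin{cases}n&\text{if }n\le5,\\ \lfloor n/2\rfloor+2&\text{if }n\ge6.\end{cases}
$$

\begin{thm}[Theorem \ref{positive} and Corollary \ref{sharp}]\label{main1}
Let $n$ be a positive integer.
\begin{enumerate}[\rm(1)]
\item Every $n$-reflexive module over a commutative noetherian ring is $f(n)$-torsionfree.
\item If $n\ge6$, then some commutative noetherian local ring has an $n$-reflexive module which is not $(f(n)+1)$-torsionfree.
\end{enumerate}
In particular, $n$-reflexivity and $n$-torsionfreeness agree over all commutative noetherian rings if and only if $n\le5$.
\end{thm}

Over a fixed local ring, on the other hand, the two notions agree again as soon as $n$ is large. The exceptional range can be described exactly.

\begin{thm}[Corollary \ref{range}]\label{main2}
Let $n\ge1$ and $t\ge0$ be integers. There is a commutative noetherian local ring of depth $t$ with an $n$-reflexive module which is not $n$-torsionfree if and only if $6\le n\le2t-1$. There is a Cohen--Macaulay such ring if and only if $6\le n\le2t-2$.
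\end{thm}

Thus the two notions agree for all $n$ over local rings of depth at most three. In \cite[Corollary 5.13(1)]{O}, this was obtained in depth at most one, for modules already known to be $(n-1)$-torsionfree. The other two questions are settled by the same methods.

\begin{thm}[Corollary \ref{others}]\label{main3}
Question \ref{ques}(2) has an affirmative answer over all commutative noetherian rings if and only if $n\le6$, and Question \ref{ques}(3) does if and only if $n\le2$.
\end{thm}

Let us indicate where the ideas come from. Our starting point is that $M$ is $n$-reflexive exactly when a truncation of $\RHom_R(\tr M,R)$ is a perfect complex in degrees $2,\dots,n$. For $(n-1)$-torsionfree modules, this is Otake's criterion \cite[Proposition 5.8]{O}. We then use socles to show that the perfect complex breaks into two short pieces. Socles already appear in \cite[Lemma 5.11]{O}, and our way of using them is an elementary instance of the product $\Ext_R(k,R)\otimes_k\Tor^R(k,-)\to\Ext_R(k,-)$, studied by Iyengar, Maitra and Tribone \cite{IMT} following Lescot.

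The counterexamples arise from the trace ideal $\trace(\omega)$ of a canonical module. Dao, Kobayashi and Takahashi \cite{DKT} related this ideal to annihilators of Ext modules, and this is the basis of \cite[Theorem 5.10]{O}. Containments of trace ideals in parameter ideals were investigated by Dey and Dutta \cite{DD} and by Kimura \cite{Kim}. By a theorem of \cite{DD}, if $R$ is Cohen--Macaulay of dimension $d\ge2$ and $\Ext^i_R(\omega,R)=0$ for $1\le i\le d-1$, then $\trace(\omega)$ lies in no parameter ideal. Using the graphs of large girth and chromatic number found by Erd\H{o}s \cite{Er}, we build rings for which the vanishing holds for $1\le i\le d-2$ and $\trace(\omega)$ does lie in a parameter ideal.

The paper has three further sections. Section 2 contains the criterion for $n$-reflexivity. Section 3 is devoted to the positive results. In Section 4 we construct the examples and finish the proofs of the theorems above.

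\section{Higher reflexivity and perfect complexes}

From now on, rings are commutative and noetherian, and modules are finitely generated, apart from the terms of injective resolutions. We put $(-)^*=\Hom_R(-,R)$ and denote the derived category by $\D(R)$. Complexes are indexed cohomologically, with $W_i=W^{-i}$. The truncation $\tau^{[a,b]}W=\tau^{\ge a}\tau^{\le b}W$ retains the cohomology of $W$ in degrees $a,\dots,b$, whereas $W^{\ge a}$ and $W^{\le b}$ denote brutal truncations. A complex of free modules over a local ring is {\em minimal} if its differentials have entries in the maximal ideal.

\begin{dfn}
For an $R$-module $M$ and an integer $n\ge1$, we set
$$\T_n(M)=\tau^{[1,n]}\RHom_R(\tr M,R)\in\D(R).$$
\end{dfn}

This complex depends only on the stable isomorphism class of $M$ and commutes with flat base change. It vanishes precisely when $M$ is $n$-torsionfree. It also detects $n$-reflexivity, as the following extension of \cite[Proposition 5.8]{O} shows.

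\begin{prop}\label{criterion}
Let $n\ge2$. An $R$-module $M$ is $n$-reflexive if and only if $\T_n(M)$ is isomorphic in $\D(R)$ to a complex $0\to P^2\to\cdots\to P^n\to0$ of projective modules.
\end{prop}

\begin{proof}
Take a projective resolution $F$ of $\tr M$ and put $M_j=\Cok(F_{j-1}^*\to F_j^*)=\tr\syz^{j-1}\tr M$ for $j\ge1$. We may assume $M=M_1$. Put $Y=M_{n+1}$, and extend the presentation $F_n^*\to F_{n+1}^*$ of $Y$ to a projective resolution. Lifting the identity of $Y$, we get a chain map $\psi:U\to U'$ between the complexes
\begin{align*}
U&=(0\to M\to F_2^*\to\cdots\to F_{n+1}^*\to Y\to0),\\
U'&=(0\to\syz^nY\to G^2\to\cdots\to G^{n+1}\to Y\to0),
\end{align*}
placed in degrees $1,\dots,n+2$. Here $U'$ is exact, each $G^j$ is projective, and $\psi^j$ is the identity for $j\ge n$.

As $F$ is exact in positive degrees, every map from $M_j$ to a projective module factors through $M_j\to F_{j+1}^*$. The surjection from $M_j$ onto its image $\syz M_{j+1}$ is the unit of $(\tr\syz\tr,\syz)$. Hence the unit of the $n$-fold composite adjunction is the composite $M_1\to\syz M_2\to\cdots\to\syz^nM_{n+1}$, which is the stable class of $\psi^1$. So $M$ is $n$-reflexive if and only if $\psi^1$ is a stable isomorphism.

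In $\D(R)$ we have $\T_n(M)\cong U\cong\Cone(\psi)[-1]$. Cancelling the part on which $\psi$ is the identity, we see that $\T_n(M)$ is isomorphic to the complex $\Xi=\Cone(\psi^{\le n-1})[-1]$, which has the form
$$
0\to M\xrightarrow{\delta}\syz^nY\oplus Q^2\to Q^3\to\cdots\to Q^n\to0
$$
with all $Q^j$ projective. If $n\ge3$, then $Q^2=F_2^*$, and the components of $\delta$ are, up to sign, $\psi^1$ and the map $M\to F_2^*$. If $n=2$, then $Q^2=0$ and $\delta=\pm\psi^1$. In both cases $M\to F_2^*$ factors through $\delta$.

Suppose that $\psi^1$ has a stable inverse $g$. Then $1-g\psi^1$ factors through a projective module, and therefore through $\delta$. Thus $\delta$ is a split monomorphism. Being a stable isomorphism, it has projective cokernel. Removing the contractible summand $M\to\delta(M)$ from $\Xi$ gives a complex of the required form.

Conversely, if $P$ is as in the statement, then there is a quasi-isomorphism $P\to\Xi$. Its cone is a bounded exact complex
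$$
0\to P^2\oplus M\to P^3\oplus\syz^nY\oplus Q^2\to\cdots
$$
whose remaining terms are projective. Splitting it from the right, we find that the first map is a split monomorphism with projective cokernel. Hence $\psi^1$ is a stable isomorphism.
\end{proof}

In particular, $n$-reflexivity is preserved by flat base change. We shall use two standard facts on perfect complexes.

\begin{lem}\label{length}
Let $P=(0\to P^a\to\cdots\to P^b\to0)$ be a complex of projective $R$-modules which is not exact.
\begin{enumerate}[\rm(1)]
\item If $i$ is the least integer with $H^i(P)\ne0$, then $\depth R_\p\le i-a$ for every $\p\in\ass H^i(P)$.
\item If $\p$ is minimal in the support of $H(P)$, then $\dim R_\p\le b-a$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the $R_\p$-module $\Cok(P^{i-1}\to P^i)_\p$ has depth zero and projective dimension at most $i-a$, so the Auslander--Buchsbaum formula applies. Assertion (2) is the new intersection theorem \cite{Rob}.
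\end{proof}

\section{Torsionfreeness of higher reflexive modules}

All of our positive results are derived from the following local statement.

\begin{thm}\label{local}
Let $(R,\m,k)$ be a local ring of depth $t$, and let $M$ be an $n$-reflexive $R$-module with $n\ge1$. Then $M$ is $n$-torsionfree in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $n\ge2t$.
\item $R$ is Cohen--Macaulay and $n=2t-1$.
\end{enumerate}
\end{thm}

We may assume $n\ge2$, and we fix some notation for the proof. Let $X=\tr M$, and let $F$ be its minimal free resolution. By Proposition \ref{criterion}, the complex $\T_n(M)$ is represented by a minimal complex $(P,\partial)$ of free modules in degrees $2,\dots,n$. Our goal is to prove $P=0$. Since $P^{-1}=0$, we have $\Hom_{\D(R)}(P,X^*[1])=0$, so the triangle $X^*\to\tau^{\le n}F^*\to P\to X^*[1]$ splits. We obtain a chain map $\alpha:P\to F^*$, bijective on $H^i$ for $1\le i\le n$, which is a component of the first morphism in an exact triangle
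\begin{equation}\label{triangle}
X^*\oplus P\longrightarrow F^*\longrightarrow\tau^{\ge n+1}F^*\longrightarrow(X^*\oplus P)[1].
\end{equation}

We examine $\alpha$ modulo $\m$ by means of the following well-known observation; compare \cite[Section 2]{IMT}.

\begin{lem}\label{socle}
Let $S$ be a local ring with residue field $k$, and $Q$ a bounded minimal complex of free $S$-modules. Then every nonzero chain map $k[j]\to Q$ is nonzero in $\D(S)$.
\end{lem}

\begin{proof}
Let $I$ be a minimal injective resolution of $S$. Then $I\otimes_SQ$ is an injective resolution of $Q$. The complex $\Hom_S(k,I\otimes_SQ)\cong\Hom_S(k,I)\otimes_SQ$ has zero differential and contains $\Hom_S(k,Q)$.
\end{proof}

\begin{prop}\label{gap}
The map $\alpha^j\otimes_Rk$ is zero for $j>t$ and injective for $j\le n+1-t$. Consequently, $P^j=0$ whenever $t<j\le n+1-t$.
\end{prop}

\begin{proof}
Let $S$ be the quotient of $R$ by a maximal regular sequence, and pick a nonzero element $s$ in the socle of $S$. Write $\overline{(-)}=(-)\otimes_RS$. Since $\pd_RS=t$ is finite, this functor computes $(-)\lten_RS$ on every complex of free modules.

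Let $j>t$ and $e\in F_j$. As $F$ is minimal, $1\mapsto s\overline e$ defines a chain map $k[j]\to\overline F$. It factors through the subcomplex
$$\cdots\to\overline F_{j+2}\to\overline F_{j+1}\to\Ker(\overline F_j\to\overline F_{j-1})\to0,$$
which is exact because $\Tor_i^R(X,S)=0$ for $i>t$. So it vanishes in $\D(S)$, and so does its composite with $\overline{\alpha^*}:\overline F\to\overline{P^*}$. Lemma \ref{socle} gives $s\,\overline{\alpha^*(e)}=0$, that is, $\alpha^*(e)\in\m(P^j)^*$. This proves $\alpha^j\otimes k=0$.

Now let $j\le n+1-t$. The complex $W=(\tau^{\ge n+1}F^*)\lten_RS$ has cohomology only in degrees at least $n+1-t$, whence $\Hom_{\D(S)}(k[-j],W[-1])=0$. By \eqref{triangle}, the map
$$\Hom_{\D(S)}(k[-j],\overline P)\to\Hom_{\D(S)}(k[-j],\overline{F^*})$$
induced by $\alpha$ is injective. If $e\in P^j\setminus\m P^j$, then $1\mapsto s\overline e$ is a nonzero element of its source by Lemma \ref{socle}. Hence $s\,\overline{\alpha(e)}\ne0$, and so $\alpha(e)\notin\m F_j^*$.
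\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(1)]
We use induction on $t$. Since $n\ge2t$, Proposition \ref{gap} shows that $P^{t+1}=0$ and that $P=P^{\le t}\oplus P^{\ge n+2-t}$ as complexes. The summands are concentrated in the intervals $[2,t]$ and $[n+2-t,n]$, so they vanish if $t\le1$. Suppose that one of them is nonzero. Being minimal, it is not exact. Lemma \ref{length}(1) then provides a prime ideal $\p$ with $\depth R_\p\le t-2$ such that $P_\p$ is not exact. Thus $M_\p$ is $n$-reflexive but not $n$-torsionfree, contrary to the induction hypothesis.
\end{proof}

For $n=2t-1$, Proposition \ref{gap} no longer forces any term of $P$ to vanish. We show instead that a differential vanishes. As in \cite[Theorem 5.10]{O}, and in the related arguments of \cite{DD}, the canonical module is used to set up an application of Nakayama's lemma.

\begin{proof}[Proof of Theorem \ref{local}(2)]
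We have $t\ge2$. After completing, we may assume that $R$ has a canonical module $\omega$. Set $N=\Ker(\partial:P^{t+1}\to P^{t+2})$. It suffices to prove $N=0$. Indeed, $P$ is then the direct sum of the complexes $P^{\le t}$ and $P^{\ge t+1}$, concentrated in $[2,t]$ and $[t+1,2t-1]$. If $P\ne0$, then Lemma \ref{length}(1) gives a prime ideal $\p$ with $\depth R_\p\le t-2$ such that $P_\p$ is not exact, which contradicts part (1).

Let $D$ be the cone of $\alpha$, so that $D^j=F_j^*\oplus P^{j+1}$ and $d(g,p)=(dg+\alpha p,-\partial p)$. We have $H^j(D)=0$ for $1\le j\le n$. The projection $\pi:D^j\to P^{j+1}$ satisfies $\pi d=-\partial\pi$. A map and its tensor product with an identity map will be denoted by the same letter. Fix $w,w'\in\omega$, and put $\pi_w(y)=\pi(y)\otimes w$.

\smallskip
{\em Step 1. For each $0\le j\le t$, there is a map $h^j:D^j\to P^j\otimes\omega$ such that $\rho^j=\pi_w+\partial h^j:D^j\to P^{j+1}\otimes\omega$ vanishes on the cocycles of $D^j$.}

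As $P^1=0$, we can take $h^0=0$. Suppose that $h^j$ is given with $j\le t-1$. Then $\rho^j$ factors through $d:D^j\to d(D^j)$. The exact sequence
$$0\to D^{j+1}/d(D^j)\to D^{j+2}\to\cdots\to D^{n+1}$$
exhibits $D^{j+1}/d(D^j)$ as an $(n-j)$-th syzygy. Since $n-j\ge t$, this module has depth at least $t$, and $\Ext^1_R(D^{j+1}/d(D^j),\omega)=0$. Hence $\rho^j=h^{j+1}d$ for some $h^{j+1}:D^{j+1}\to P^{j+1}\otimes\omega$. Now
$$\rho^{j+1}d=-\partial\pi_w+\partial\rho^j=\partial\partial h^j=0.$$
Since $H^{j+1}(D)=0$, this completes the induction.

\smallskip
{\em Step 2. There is a map $\sigma:P^{t+1}\to D^t\otimes\omega$ such that $\pi\sigma(p)=p\otimes w'$ for all $p$, and $d\sigma(N)=0$.}

We have $H^j(F^*\otimes\omega)=\Ext^j_R(X,\omega)=0$ for $j>t$. So the chain map $P^{\ge t+1}\to F^*\otimes\omega$ given by $p\mapsto\alpha(p)\otimes w'$ is null-homotopic, say equal to $d\kappa+\kappa\partial$. Put $\sigma(p)=(-\kappa(p),p\otimes w')$. Then $d\sigma(p)=(\kappa\partial p,-\partial p\otimes w')$, which is zero for $p\in N$.

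\smallskip
{\em Step 3. One has $N=0$.}

Let $V$ be the quotient of $\omega\otimes\omega$ by the submodule of elements which vanish in the localizations at all minimal primes of $R$. Consider the composite
$$
u:P^{t+1}\xrightarrow{\sigma}D^t\otimes\omega\xrightarrow{\rho^t}P^{t+1}\otimes\omega\otimes\omega\to P^{t+1}\otimes V.
$$
Let $\p$ be a minimal prime. By part (1), the complex $P_\p$ is exact, hence split exact. As $\omega_\p$ is injective, we get $H^t(D\otimes\omega)_\p\cong\Ext^t_R(X,\omega)_\p=0$. So $\sigma(N)_\p$ consists of coboundaries, and these are killed by $\rho^t$. It follows that $u(N)=0$.

Let $v\in V$ be the class of $w\otimes w'$. Since $P$ is minimal, Steps 1 and 2 give $u(p)=p\otimes v+u'(p)$ for a linear map $u':P^{t+1}\to P^{t+1}\otimes\m V$. Fix a basis of $P^{t+1}$, and let $I$ be the ideal generated by the coordinates of the elements of $N$. For $p\in N$ we have $p\otimes v=-u'(p)\in P^{t+1}\otimes\m IV$. Thus $Iv\subseteq\m IV$. Neither $I$ nor $V$ depends on $w,w'$, and the classes $v$ generate $V$. Hence $IV=\m IV$, so that $IV=0$.

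Suppose $N\ne0$. As $N$ lies in a free module and $R$ has no embedded primes, $N_\p\ne0$ for some minimal prime $\p$. Since $P_\p$ is split exact, $N_\p$ is a direct summand of $P^{t+1}_\p$, and therefore $I_\p=R_\p$. Then $(IV)_\p=V_\p=\omega_\p\otimes\omega_\p\ne0$, which is absurd.
\end{proof}

We can now treat arbitrary rings. Recall the function $f$ from the introduction.

\begin{thm}\label{positive}
Every $n$-reflexive module over a commutative noetherian ring is $f(n)$-torsionfree. In particular, $n$-reflexivity is equivalent to $n$-torsionfreeness for $n\le5$.
\end{thm}

\begin{proof}
Let $M$ be $n$-reflexive but not $n$-torsionfree. Then $n\ge2$, and we represent $\T_n(M)$ by a complex $P$ as in Proposition \ref{criterion}. By Theorem \ref{local}(1), every prime $\p$ in the support of $H(P)$ satisfies $n\le2\depth R_\p-1$. Let $i\le n$ be the least integer with $H^i(P)\ne0$. Lemma \ref{length}(1) yields $n\le2(i-2)-1$. Hence $n\ge5$ and $i\ge\lfloor n/2\rfloor+3$, so $M$ is $(\lfloor n/2\rfloor+2)$-torsionfree.

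It remains to exclude $n=5$. In this case, let $\p$ be minimal in the support of $H(P)$. We have just seen that $\depth R_\p\ge3$, while $\dim R_\p\le3$ by Lemma \ref{length}(2). So $R_\p$ is Cohen--Macaulay of depth three, and Theorem \ref{local}(2) shows that $P_\p$ is exact, contrary to the choice of $\p$.
\end{proof}

\begin{cor}
If $\depth R_\m\le3$ for all maximal ideals $\m$ of $R$, then for every $n$ the $n$-reflexive $R$-modules are exactly the $n$-torsionfree ones.
\end{cor}

\begin{proof}
Use Theorem \ref{positive} for $n\le5$, and Theorem \ref{local}(1) for $n\ge6$.
\end{proof}

\section{Canonical traces and counterexamples}

This section shows that the bounds of Section 3 are optimal. For a local ring $R$, let $\C(R)$ be the class of $R$-modules of depth at least $\depth R$ which are locally free on the punctured spectrum. It is closed under extensions. We begin with two standard lemmas.

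\begin{lem}\label{vanish}
Let $R$ be a local ring of depth $t$, let $L\in\C(R)$, and let $s\le t-1$. If $\depth L^*\ge s+2$, then $\Ext^i_R(L,R)=0$ for $1\le i\le s$.
\end{lem}

\begin{proof}
Suppose that $i$ is the least positive integer with $\Ext^i_R(L,R)\ne0$. Dualizing a free resolution $Q$ of $L$ gives an exact sequence $0\to L^*\to Q_0^*\to\cdots\to Q_i^*\to C\to0$. The module $C$ contains the finite length module $\Ext^i_R(L,R)$, so the depth lemma gives $0=\depth C\ge\min\{t-i,\depth L^*-i-1\}$. Thus $i>s$.
\end{proof}

\begin{lem}\label{deloop}
Let $R$ be a local ring of depth $t\ge2$, and let $Z\in\C(R)$.
\begin{enumerate}[\rm(1)]
\item There is $Z'\in\C(R)$ with $\tau^{\ge1}\RHom_R(Z',R)\cong\tau^{\ge2}\RHom_R(Z,R)$.
\item There is an $R$-module $X$ with $\tau^{\ge1}\RHom_R(X,R)\cong(\tau^{\ge1}\RHom_R(Z,R))[-t]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A system of generators of $\Ext^1_R(Z,R)$ defines an extension $0\to R^m\to Z'\to Z\to0$ with $\Ext^1_R(Z',R)=0$. The induced morphism $\RHom_R(Z,R)\to\RHom_R(Z',R)$ is bijective on $H^i$ for $i\ge2$.

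(2) We have $\depth Z_\p\ge\min\{t,\depth R_\p\}$ for all primes $\p$, and $\grade\Ext^i_R(\tr Z,R)\ge i$ for $1\le i\le t$, as these Ext modules have finite length. By \cite[Theorem 1.1(2)]{O}, these two conditions imply that $Z$ is $t$-torsionfree. Hence a free resolution $Q$ of $Z^*$ gives an exact sequence $0\to Z\to Q_0^*\to\cdots\to Q_{t-1}^*\to X\to0$ whose dual is also exact. Then $\Ext^i_R(X,R)=0$ for $1\le i\le t$, and the induced morphism $\RHom_R(Z,R)[-t]\to\RHom_R(X,R)$ is bijective on $H^i$ for $i>t$.
\end{proof}

Fix an infinite field $K$ of characteristic different from two. Recall that the trace ideal $\trace(\omega)$ is the sum of the images of all homomorphisms $\omega\to R$.

\begin{prop}\label{ring}
Let $d\ge2$, $A=K[[x_1,\dots,x_d]]$ and $\xx=x_1,\dots,x_d$. There is a local $A$-algebra $R$ with residue field $K$, free of finite rank as an $A$-module, such that the following hold for $R$ and its canonical module $\omega$.
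\begin{enumerate}[\rm(1)]
\item $R$ is a $d$-dimensional Cohen--Macaulay normal domain with an isolated singularity.
\item $\omega$ is invertible on the punctured spectrum, $\omega^*\cong\omega$, and $\Ext^i_R(\omega,R)=0$ for $1\le i\le d-2$.
\item $\trace(\omega)\subseteq\xx R$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Er}, there are finite graphs whose girth and chromatic number are both as large as we please. Choose a graph $\Gamma$ which has no cycle of length less than $d$ and is not $4$-colorable, and let $E$ be its set of edges. The subsets of $E$ form a group under symmetric difference, written $+$. For a set of vertices, the edges with exactly one end in that set form a {\em cut}, and the cuts form a subgroup $\Lambda$. We need two properties.
\begin{enumerate}[\rm(a)]
\item {\em If $J\subseteq E$ and $|J|<d$, then every coset of $\Lambda$ has a member disjoint from $J$.} Indeed, $J$ is a forest. Choosing the sides of the vertices one at a time along each tree, we can find a cut which meets $J$ in any prescribed subset.
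\item {\em Any two members of the coset $E+\Lambda$, distinct or not, intersect.} Otherwise $E$ is the union of two cuts. Recording the side of each vertex for both cuts gives a proper $4$-coloring of $\Gamma$.
\end{enumerate}

Choose distinct scalars $\lambda_e\in K$ for $e\in E$, and put $\ell_e=\sum_{i=1}^d\lambda_e^{i-1}x_i$. Any $d$ or fewer of these forms are linearly independent. The ring
$$\widetilde R=A[u_e\mid e\in E]/(u_e^2-\ell_e\mid e\in E)$$
is local with residue field $K$. It has the $A$-basis $u_I=\prod_{e\in I}u_e$ $(I\subseteq E)$, and
\begin{equation}\label{product}
u_Iu_{I'}=\Bigl(\prod_{e\in I\cap I'}\ell_e\Bigr)u_{I+I'}.
\end{equation}
For a coset $c$ of $\Lambda$, let $\widetilde R_c=\bigoplus_{I\in c}Au_I$. This defines a grading of $\widetilde R$. We put
$$R=\widetilde R_\Lambda,\qquad\omega=\widetilde R_{E+\Lambda}.$$
Then $R$ is local and finite free over $A$, so it is Cohen--Macaulay with system of parameters $\xx$. By \eqref{product}, taking the coefficient of $u_E$ in a product is a perfect pairing $R\times\omega\to A$. Hence $\omega\cong\Hom_A(R,A)$ is a canonical module of $R$.

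Let $\p$ be a nonmaximal prime of $R$. The set $J=\{e\mid\ell_e\in\p\}$ has fewer than $d$ elements. Given a coset $c$, use (a) to choose $I\in c$ disjoint from $J$. Then $u_I^2\in R\setminus\p$, so $u_I$ is a unit of $\widetilde R_\p$ and is a basis of the $R_\p$-module $(\widetilde R_c)_\p$. In particular, $\widetilde R_\p$ is free over $R_\p$. It is also regular, being a localization of an \'etale algebra over $A[u_e\mid e\in J]/(u_e^2-\ell_e\mid e\in J)$, which is a formal power series ring. By faithfully flat descent $R_\p$ is regular, and (1) follows from Serre's criterion.

Taking $c=E+\Lambda$, we see that $\omega$ is invertible on the punctured spectrum, and that the map $\omega\to\omega^*$ induced by the multiplication $\omega\times\omega\to R$ is bijective there. Both modules have depth at least two, so this map is an isomorphism. Lemma \ref{vanish} completes the proof of (2). It also follows that $\trace(\omega)=\omega\cdot\omega$, and this ideal lies in $\xx R$ by (b) and \eqref{product}.
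\end{proof}

The containment in (3) allows us to realize $R/\xx R$, which has projective dimension $d$, as an Ext module.

\begin{prop}\label{realize}
Let $R$ be as in Proposition \ref{ring}, and put $S=R/\xx R$.
\begin{enumerate}[\rm(1)]
\item There is $Z_1\in\C(R)$ such that $S$ embeds in $\Ext^1_R(Z_1,R)$.
\item If $d\ge4$, then there is $Z\in\C(R)$ with $\tau^{[1,d-2]}\RHom_R(Z,R)\cong S[-2]$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $U\in\C(R)$ fits into an exact sequence
\begin{equation}\label{embed}
0\to U\to\omega^m\to U'\to0\quad\text{with }U'\in\C(R).
\end{equation}
To get it, apply $\Hom_R(-,\omega)$ to a surjection $R^m\to\Hom_R(U,\omega)$. This surjection has maximal Cohen--Macaulay kernel and splits at every nonmaximal prime.

(1) Let $\iota:R\to\omega^r$ be such an embedding of $R$, and define $Z_1$ by the exact sequence
$$0\to R\xrightarrow{(\iota,\,x_1,\dots,x_d)}\omega^r\oplus R^d\to Z_1\to0.$$
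There is an exact sequence $0\to R^d\to Z_1\to\Cok\iota\to0$, so $Z_1\in\C(R)$. Since $\trace(\omega)\subseteq\xx R$, the image of $(\omega^r\oplus R^d)^*\to R$ is exactly $\xx R$. We get an exact sequence
$$0\to S\to\Ext^1_R(Z_1,R)\to\Ext^1_R(\omega,R)^r\to0$$
and isomorphisms $\Ext^i_R(Z_1,R)\cong\Ext^i_R(\omega,R)^r$ for $i\ge2$.

(2) Take a sequence $0\to Z_1\to\omega^m\to Z_2\to0$ as in \eqref{embed}. By Proposition \ref{ring}(2), we have $\Ext^i_R(Z_2,R)\cong\Ext^{i-1}_R(Z_1,R)$ for $2\le i\le d-2$, and this module is $S$ for $i=2$ and zero for $3\le i\le d-2$. Now apply Lemma \ref{deloop}(1) to $Z_2$.
\end{proof}

This gives Cohen--Macaulay counterexamples. The first one is a $6$-reflexive module over a ring of dimension four.

\begin{thm}\label{CMex}
For each $t\ge4$, there are a $t$-dimensional Cohen--Macaulay complete local normal domain $R$ with an isolated singularity and an $R$-module $M$ which is $n$-reflexive for all $t+2\le n\le2t-2$ but is not $(t+2)$-torsionfree.
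\end{thm}

\begin{proof}
Take $R$ and $Z$ as in Proposition \ref{realize}(2) with $d=t$. Let $X$ be obtained from $Z$ by Lemma \ref{deloop}(2), and put $M=\tr X$. For $t+2\le n\le2t-2$, we have $\T_n(M)\cong S[-t-2]$. This complex is nonzero, and it is represented by the Koszul complex on $\xx$ placed in degrees $2,\dots,t+2$. Proposition \ref{criterion} finishes the proof.
\end{proof}

By Theorem \ref{local}(2), an example with $n=2t-1$ cannot be Cohen--Macaulay. We obtain one by base change to a Segre product.

\begin{lem}\label{segre}
For each $t\ge4$, there are a complete local $K$-algebra $A'$ of dimension $t+1$ with residue field $K$, and $A'$-modules $N_{-1}$, $N_0=A'$, $N_1$, $N_2$, with the following properties.
\begin{enumerate}[\rm(1)]
\item Each $N_c$ is invertible on the punctured spectrum, and there is a pairing $N_1\times N_{-1}\to A'$ which is perfect there.
\item $\depth N_{-1}=t+1$, and $\depth N_c=t$ for $c=0,1,2$.
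\item There is an exact sequence $0\to A'\to N_1^2\to N_2\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the quotient of $K[z_0,\dots,z_t]$ by a nonzero form of degree $t+1$, and let $C=K[y_0,y_1]$. For graded modules, write $U\#V=\bigoplus_jU_j\otimes_KV_j$. Put $N_c=B\#C(c)$. We check the assertions for these graded modules over the $(t+1)$-dimensional ring $B\#C$, and then complete at the homogeneous maximal ideal.

The module $N_c$ defines the line bundle $\mathcal{O}(0,c)$ on $\operatorname{Proj}B\times\mathbb{P}^1$, and multiplication gives the pairing in (1). Assertion (3) follows from the exactness of the Koszul sequences $0\to C_j\to C_{j+1}^2\to C_{j+2}\to0$ for $j\ge0$.

Let $H^q$ denote local cohomology at the respective homogeneous maximal ideals. Since $B$ and $C$ are Cohen--Macaulay of dimensions $t$ and $2$, the K\"unneth formula \cite[Theorem 4.1.5]{GW} gives
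$$H^q(N_c)\cong\bigl(B\#H^q(C)(c)\bigr)\oplus\bigl(H^q(B)\#C(c)\bigr)\quad\text{for }q\le t.$$
The first summand vanishes for $c\ge-1$, because $H^2(C)$ lives in degrees at most $-2$. The second vanishes for $q<t$. Finally, $H^t(B)_j\ne0$ exactly when $j\le0$, so $H^t(B)\#C(c)\ne0$ exactly when $c\ge0$. This proves (2).
\end{proof}

\begin{thm}\label{nonCMex}
For each $t\ge4$, there are a complete local ring $R'$ of depth $t$ and dimension $t+1$ and an $R'$-module $M$ which is $n$-reflexive for all $t+3\le n\le2t-1$ but is not $(t+2)$-reflexive. In particular, $M$ is not $(t+2)$-torsionfree.
\end{thm}

\begin{proof}
Take $A,R,\omega,S,Z$ as in Propositions \ref{ring} and \ref{realize}(2) with $d=t+1$, and take $A',N_c$ as in Lemma \ref{segre}. A system of parameters makes $A'$ a finite $A$-algebra, and $\pd_AA'=1$. Put $R'=R\otimes_AA'$. This is a complete local ring which is finite free over $A'$, so it has depth $t$ and dimension $t+1$. Moreover, $\pd_RR'=1$.

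Every $U\in\C(R)$ is free over $A$. Hence $U\otimes_A(-)$ is exact, $\Tor^R_{>0}(U,R')=0$, and $U\otimes_AN_c$ is a direct sum of copies of $N_c$ as an $A'$-module. As nonmaximal primes of $R'$ contract to nonmaximal primes of $R$ and of $A'$, it follows that $U\otimes_AN_c\in\C(R')$.

Put $L=\omega\otimes_AN_1$. The natural map $\omega^*\otimes_AN_{-1}\to\Hom_{R'}(L,R')$ is bijective on the punctured spectrum, hence bijective, since both sides have depth at least two. Its source has depth $t+1$, because $\omega^*\cong\omega$. Lemma \ref{vanish} yields
\begin{equation}\label{Lvanish}
\Ext^i_{R'}(L,R')=0\quad\text{for }1\le i\le t-1.
\end{equation}

Put $Z'=Z\otimes_AA'$ and $W=\RHom_R(Z,R)$. Then $\RHom_{R'}(Z',R')\cong W\lten_RR'$. There are morphisms $W\leftarrow\tau^{\le t-1}W\to S[-2]$, whose cones are $\tau^{\ge t}W$ and $Z^*[1]$. After applying $(-)\lten_RR'$, these cones have cohomology only in degrees at least $t-1$ and at most $-1$, respectively. As $S[-2]\lten_RR'$ has cohomology only in degrees $1$ and $2$, and $2\le t-2$, we obtain
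\begin{equation}\label{basechange}
\tau^{[1,t-2]}\RHom_{R'}(Z',R')\cong(S\lten_RR')[-2].
\end{equation}

Take a sequence $0\to Z\to\omega^m\to U'\to0$ as in \eqref{embed}. Together with Lemma \ref{segre}(3), it gives injections
$$Z'\to\omega^m\otimes_AA'\to\omega^m\otimes_AN_1^2=L^{2m}$$
with cokernels $U'\otimes_AA'$ and $\omega^m\otimes_AN_2$. So the cokernel $Z''$ of the composite belongs to $\C(R')$. By \eqref{Lvanish}, the connecting morphism $\RHom_{R'}(Z',R')[-1]\to\RHom_{R'}(Z'',R')$ is bijective on $H^i$ for $2\le i\le t-1$. Thus \eqref{basechange} gives
$$\tau^{[2,t-1]}\RHom_{R'}(Z'',R')\cong(S\lten_RR')[-3].$$
Apply the two parts of Lemma \ref{deloop} to $Z''$ in succession, and let $M$ be the transpose of the resulting $R'$-module. Then
$$\T_n(M)\cong(S\lten_RR')[-t-3]\quad\text{for }t+3\le n\le2t-1.$$
This is the Koszul complex of $x_1,\dots,x_{t+1}$ over $R'$, placed in degrees $2,\dots,t+3$. By Proposition \ref{criterion}, the module $M$ is $n$-reflexive for these $n$.

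The only cohomology of $\T_{t+2}(M)$ is the Koszul homology $H_1(\xx;R')$. It has finite length, and it is nonzero because $R'$ is not Cohen--Macaulay. If $M$ were $(t+2)$-reflexive, then Proposition \ref{criterion} and Lemma \ref{length}(2) would give $\dim R'\le t$, which is false.
\end{proof}

It remains to collect the consequences announced in the introduction.

\begin{cor}\label{sharp}
Let $n\ge6$. There is a local ring of depth $\lfloor n/2\rfloor+1$ with an $n$-reflexive module which is not $(f(n)+1)$-torsionfree, and hence not $n$-torsionfree.
\end{cor}

\begin{proof}
Put $t=\lfloor n/2\rfloor+1\ge4$, so that $t+2=f(n)+1\le n$. If $n$ is even, then $n=2t-2$, and Theorem \ref{CMex} applies. If $n$ is odd, then $n=2t-1$, and Theorem \ref{nonCMex} applies.
\end{proof}

\begin{cor}\label{range}
An $n$-reflexive module which is not $n$-torsionfree exists over some local ring of depth $t$ if and only if $6\le n\le2t-1$. It exists over some Cohen--Macaulay local ring of depth $t$ if and only if $6\le n\le2t-2$.
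\end{cor}

\begin{proof}
The inequalities are necessary by Theorems \ref{local} and \ref{positive}. If $6\le n\le2t-1$, then Corollary \ref{sharp} gives an example of depth $\lfloor n/2\rfloor+1\le t$. If $6\le n\le2t-2$, put $t_0=\lceil n/2\rceil+1$. Then $4\le t_0\le t$ and $t_0+2\le n\le2t_0-2$, so Theorem \ref{CMex} gives a Cohen--Macaulay example of depth $t_0$. In both cases, we reach depth $t$ by adjoining formal power series variables, which is a faithfully flat base change.
\end{proof}

\begin{cor}\label{others}
\begin{enumerate}[\rm(1)]
\item Question \ref{ques}(2) has an affirmative answer over all commutative noetherian rings if and only if $n\le6$.
\item Question \ref{ques}(3) has an affirmative answer over all commutative noetherian rings if and only if $n\le2$. For each $n\ge3$, there is a counterexample over a Cohen--Macaulay normal local domain of dimension $n-1$.
\end{enumerate}
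\end{cor}

\begin{proof}
(1) For $n\le6$ we have $f(n)\ge n-1$. By Theorem \ref{positive}, an $n$-reflexive module is then $(n-1)$-torsionfree, and hence $(n-1)$-reflexive. For $n\ge7$, use Theorem \ref{nonCMex} with $t=n-3$.

(2) The cases $n=1$ and $n=2$ are \cite[Corollary 3.6]{Aus} and \cite[Theorem 5.10]{O}. For $n\ge3$, take $R$, $S$ and $Z_1$ as in Proposition \ref{realize}(1) with $d=n-1$. By Lemma \ref{deloop}(2), there is an $R$-module $X$ with $\Ext^n_R(X,R)\cong\Ext^1_R(Z_1,R)$. This module contains the nonzero module $S$, whose projective dimension is $n-1$.
\end{proof}

\end{document}
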